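\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lBF}{\mathbf l}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Rauzy fractals that are homeomorphic to a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Rauzy fractal of almost every Pisot unit of a real number field of degree $d+1$ is a tame $d$-dimensional ball. The same holds for all sufficiently large powers of any Pisot unit. Both results follow from explicit inequalities, under which the whole associated tiling is the image of a cube tiling by a homeomorphism of $\RR^d$.

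In the plane, the same construction gives the complete classification of the disk-like Rauzy fractals among products of Arnoux--Rauzy substitutions, a problem raised by Loridant. The fractal fails to be a disk exactly when the directive sequence can be read in an explicit graph with twelve states.
\end{abstract}

\maketitle

\section{Introduction}

The Rauzy fractal first appeared in~\cite{Rauzy} as the domain of a toral rotation coded by the Tribonacci substitution. Thurston~\cite{Thurston} attached such a compact set $\T_\beta\subset\RR^d$ to each Pisot unit $\beta$ of degree $d+1$, and Arnoux and Ito~\cite{AI} did so for each irreducible unimodular Pisot substitution. Cylinders over these sets provide explicit Markov partitions for toral automorphisms~\cite{Praggastis}. For $d\geq2$, such partitions cannot have smooth boundaries~\cite{Bowen}. It is therefore natural to ask when Rauzy fractals are at least topological balls.

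In the plane, the Tribonacci fractal is a disk~\cite{Messaoudi}, and the algorithms of Siegel and Thuswaldner~\cite{ST} treat one substitution at a time. Infinite families are harder. Loridant~\cite{Loridant} proved a conjecture of Akiyama: if $\beta^3=a\beta^2+b\beta+1$ with $a\geq b\geq1$, then $\T_\beta$ is a disk if and only if $2b-a\leq3$. In~\cite[Section 6]{Loridant}, he raised the corresponding problem for products of Arnoux--Rauzy substitutions. Their fractals are always connected, but not always simply connected~\cite{BJS14}.

The planar results rest on the Sch\"onflies theorem, which fails for $d\geq3$. In these dimensions much less is known. Akiyama and Gjini~\cite{AG} found disconnected tiles for quartic units, and Durand and Messaoudi~\cite{DM} computed the boundary automaton of one quartic example. We are not aware of any Rauzy fractal of dimension $d\geq3$ that has been shown to be a ball. The closest results concern self-affine lattice tiles. Conner and Thuswaldner~\cite{CT} gave ball criteria that apply to individual tiles, and showed that wild spheres do occur as boundaries. Families of balls with special digit sets are treated in~\cite{KLT,DLN}. Thuswaldner and Zhang~\cite{TZ} obtained a family of three-dimensional balls with collinear digits.

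We show here that, in every dimension, a ball is the typical shape of the Rauzy fractal of a Pisot unit. This holds for all large powers of any given unit, and for a set of density one among the Pisot units of any real number field. It also holds under simple inequalities on the minimal polynomial, which extend the asymptotic form $a\geq2b$ of Akiyama's condition to all degrees. In addition, we solve the Arnoux--Rauzy problem completely.

Our method replaces the boundary parametrization of~\cite{AL,Loridant} by a parametrization of the entire tiling. As in~\cite{CT}, we map a polyhedral model onto the fractal by a limit of subdivisions. The difficulty is to make this limit injective. We use the fact that each subdivision acts along a family of lines, so that it can be adjusted by solving a one-dimensional problem. These adjustments feed a shrinking argument in the style of Bing (see~\cite{Daverman}), which we give in full. No recognition theorem for manifolds is needed.

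Section~\ref{sec:main} contains the statements. We build the models in Section~\ref{sec:models} and the parametrization in Section~\ref{sec:param}. The results on balls are proved in Section~\ref{sec:balls}, and the Arnoux--Rauzy classification in Section~\ref{sec:AR}. Section~\ref{sec:conc} lists what remains open.

\section{Main results}\label{sec:main}

A \emph{tame ball} is the image of the closed unit ball under a homeomorphism of $\RR^d$. We write $\{x\}$ for the fractional part of $x$.

\subsection{Rauzy fractals of Pisot units}
Let $\beta$ be a Pisot unit of degree $d+1\geq2$. Let $\Phi:\mathbb Q(\beta)\to\RR^d$ be given by the embeddings other than the identity, where we take one from each complex conjugate pair and identify $\mathbb C$ with $\RR^2$. The \emph{$\beta$-tile} of $x\in\ZZ[\beta]\cap[0,1)$ is
$$\T_\beta(x)=\Big\{\lim_{n\to\infty}\Phi(\beta^nx_n)\;;\;x_0=x,\ x_n\in[0,1),\ \{\beta x_{n+1}\}=x_n\Big\}.$$
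The \emph{Rauzy fractal}, or central tile, is $\T_\beta=\T_\beta(0)$. It is the closure of the image of the nonnegative $\beta$-integers under $\Phi$. For $\beta^3=a\beta^2+b\beta+1$ with $a\geq b\geq 1$, it is a linear image of the tile $\T_{a,b}$ of~\cite{Loridant}.

\begin{theorem}\label{thm:generic}
\begin{itemize}
\item[(1)] For every Pisot unit $\beta$, the Rauzy fractal $\T_{\beta^n}$ is a tame ball for all sufficiently large $n$.
\item[(2)] Let $K\neq\mathbb Q$ be a real number field. Among the Pisot units $\beta\leq X$ that generate $K$, the proportion for which $\T_\beta$ is not a tame ball is $O_K(\log\log X/\log X)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:coeff}
Let $a_0,\ldots,a_d$ be integers with $a_d=\pm1$ and
$$a_0>2(|a_1|+\cdots+|a_d|),\qquad |a_k|>|a_{k+1}|+\cdots+|a_d|\quad(1\leq k<d).$$
Then $X^{d+1}-a_0X^d-\cdots-a_d$ is the minimal polynomial of a Pisot unit $\beta$, and $\T_\beta$ is a tame ball.
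\end{theorem}

Examples are the polynomials $X^{d+1}-2^{d+1}X^d\pm2^{d-1}X^{d-1}\pm\cdots\pm2X\pm1$, with arbitrary signs. By Loridant's theorem, the factor $2$ in the first inequality cannot be replaced by a smaller constant.

\subsection{The tiling}
Both theorems come from a statement on the tiles of shift radix systems, introduced in~\cite{BSSST}. We number the coordinates in the order opposite to that reference. Let $r_1,\ldots,r_d$ be real numbers with
\begin{equation}\label{eq:H}
|r_1|+\cdots+|r_d|\leq\tfrac12,\qquad |r_k|>\sum_{i>k}|r_i|\quad(1\leq k\leq d).
\end{equation}
In particular, $r_d\ne0$. For $u\in\RR^k$ with $0\leq k\leq d$, put $\ell(u)=r_1u_1+\cdots+r_ku_k$. Define $\tau:\ZZ^d\to\ZZ^d$ and $A:\RR^d\to\RR^d$ by
$$\tau z=(-\lfloor\ell(z)\rfloor,z_1,\ldots,z_{d-1}),\qquad Az=(-\ell(z),z_1,\ldots,z_{d-1}).$$
The tile of $z\in\ZZ^d$ is
$$\T(z)=\Big\{\lim_{n\to\infty}A^nz^{(n)}\;;\;z^{(0)}=z,\ \tau z^{(n+1)}=z^{(n)}\Big\}.$$
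We compare it with the unit cube
$$Q(z)=\prod_{i=1}^d\Big(z_i+\ell(z_{i+1},\ldots,z_d)+[0,1]\Big).$$
These cubes form a lattice tiling of $\RR^d$.

\begin{theorem}\label{thm:SRS}
Under~\eqref{eq:H}, there is a homeomorphism of $\RR^d$ that maps $Q(z)$ onto $\T(z)$ for every $z\in\ZZ^d$. Each tile is a tame ball and meets exactly $2^{d+1}-2$ other tiles. Any $k+1$ tiles that meet pairwise intersect in a closed $(d-k)$-ball.
\end{theorem}

\begin{remark}
For the units obtained in Theorems~\ref{thm:generic} and~\ref{thm:coeff}, we prove that all these conclusions hold for the family of $\beta$-tiles. Theorem~\ref{thm:SRS} also covers self-affine tiles with consecutive collinear digits. By~\cite[Section 5]{BSSST}, the tile of a monic expanding polynomial $\sum_{k=0}^dp_kX^k\in\ZZ[X]$ with $p_0\geq2$ is a linear image of $\T(0)$ for $r_k=p_k/p_0$.
\end{remark}

\subsection{Arnoux--Rauzy fractals}
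For $j\in\{1,2,3\}$, let $\sigma_j$ be the substitution with $j\mapsto j$ and $i\mapsto ji$ for $i\neq j$. Let $\sigma=\sigma_{i_0}\cdots\sigma_{i_{p-1}}$ be a product in which all three occur. We extend the \emph{directive sequence} $(i_n)_{n\geq0}$ with period $p$. By~\cite{AI}, $\sigma$ is an irreducible unimodular Pisot substitution.

Let $\lBF$ be the abelianization map and $\mathbf M$ the incidence matrix of $\sigma$. Let $\pi$ be the projection onto the contracting plane of $\mathbf M$ along its expanding line. The Rauzy fractal $\T_\sigma$ is the closure of the set of points $\pi\lBF(w)$, where $w$ runs through the prefixes of the fixed point of $\sigma$.

\begin{definition}\label{def:G}
Divide each side of a triangle into four steps, and number the sides $1,2,3$. The states of the graph $G$ are the twelve division points. The edges labelled $j$ are the loops at the five points of side $j$, the steps in both directions along this side, and the loops at the two points that lie one step outside it. With the states numbered modulo $12$, this reads as follows.
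\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Label&Steps by $0$ or $\pm1$ within&Further loops at\\\hline
$1$&$0,1,2,3,4$&$11,\ 5$\\
$2$&$4,5,6,7,8$&$3,\ 9$\\
$3$&$8,9,10,11,0$&$7,\ 1$\\\hline
\end{tabular}
\end{center}
\end{definition}

\begin{theorem}\label{thm:AR}
$\T_\sigma$ is homeomorphic to a closed disk if and only if $(i_n)_{n\geq0}$ is not the label of an infinite walk in $G$.
\end{theorem}

For instance, no walk in $G$ reads three different letters in a row. So $\T_\sigma$ is a disk whenever $(i_n)$ contains such a factor, which is the case for all but an exponentially small proportion of the products of length $p$. The product $\sigma_1\sigma_3^2\sigma_2\sigma_3^2$ does not give a disk. The product $\sigma_1^a\sigma_2^b\sigma_3^c$ gives a disk if and only if $\min(a,b,c)\leq3$. For equal exponents, we recover the case $a=b$ of Loridant's theorem.

\section{Polyhedral models}\label{sec:models}

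\subsection{Complexes and their dual cells}
By a \emph{complex} we mean a countable, locally finite, finite-dimensional flag complex. We write $x\simeq x'$ if two vertices are equal or adjacent. Thus a simplex is a set of pairwise adjacent vertices.

We realize a complex $\Delta$ as the space $|\Delta|$ of functions $\mu$ from the vertices to $[0,1]$ such that $\supp\mu$ is a simplex and $\max\mu=1$, with the supremum distance. Division by $\sum_x\mu(x)$ is a homeomorphism onto the usual realization. A simplicial map $p$ induces the continuous map $(p\mu)(x)=\max_{py=x}\mu(y)$, and this is compatible with composition.

For a vertex $x$ and a simplex $\rho$, put
$$P_x=\{\mu\,;\,\mu(x)=1\},\qquad\St(x)=\{\mu\,;\,\mu(x)>0\},\qquad P_\rho=\bigcap_{x\in\rho}P_x.$$
The compact sets $P_x$ form a locally finite cover of $|\Delta|$. They are our model tiles. The open star $\St(x)$ has compact closure.

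If $\rho$ is maximal, then $P_\rho$ is a point. Otherwise $P_\rho$ is a cone. Its points are $\mathbf1_\rho+t\xi$, where $t\in[0,1]$ and $\xi$ lies in the realization of the link of $\rho$. The base $\{t=1\}$ of this cone is the union of the $P_\omega$ with $\omega\supsetneq\rho$.

\subsection{Stacks}
\begin{definition}
Let $B$ be a complex. For each vertex $v$, let $(\theta(j,v))_{j\in\ZZ}$ increase strictly from $-\infty$ to $+\infty$. Assume that $\theta(j,v)\neq\theta(j',v')$ whenever $v$ and $v'$ are adjacent. Put $I(j,v)=[\theta(j,v),\theta(j+1,v)]$. The complex with vertices $(j,v)$ and
$$(j,v)\simeq(j',v')\iff v\simeq v'\ \text{ and }\ I(j,v)\cap I(j',v')\neq\emptyset$$
is called a \emph{stack} over $B$. We call $j$ the \emph{vertical coordinate}.
\end{definition}

For adjacent $v,v'$, we have $\theta(j,v)<\theta(j',v')$ if and only if $(j,v)\simeq(i,v')$ for some $i<j'$. So the order of the numbers $\theta$ over a simplex of $B$ depends only on the stack. Replacing $j$ by $-j$ turns a stack into a stack.

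\begin{lemma}\label{lem:stack}
Let $S$ be a stack over $B$, with projection $p$. There is a homeomorphism $\mu\mapsto(p\mu,t(\mu))$ from $|S|$ onto $|B|\times\RR$ with the following properties.
\begin{itemize}
\item[(a)] It maps $P_{(j,v)}$ onto $P_v\times I(j,v)$.
\item[(b)] Each line $\{\nu\}\times\RR$ is the union of nondegenerate compact intervals $E(j,v)$, with $j\in\ZZ$ and $v\in\supp\nu$, placed end to end in the order of the $\theta(j,v)$. Along $E(j,v)$, first $\mu(j,v)$ increases from $0$ to $\nu(v)$, and then $\mu(j-1,v)$ decreases from $\nu(v)$ to $0$. The other values of $\mu$ stay fixed.
\end{itemize}
In particular, $\St(j,v)$ meets this line in the open interval from the beginning of $E(j,v)$ to the end of $E(j+1,v)$.
\end{lemma}

\begin{proof}
Let $p\mu=\nu$. The intervals of the vertices in $\supp\mu$ meet pairwise, so they have a common point. Suppose that $\supp\mu$ contains two vertices over some $v$. Then they are of the form $(j-1,v)$, $(j,v)$, and the common point is $\theta(j,v)$. This determines the remaining vertices and their weights, so $\mu$ lies on the arc described in (b). If there is only one vertex over each $v$, the intersection of the intervals is bounded by two consecutive numbers $\theta$. Then $\mu$ is the common endpoint of the two corresponding arcs. Hence $p^{-1}(\nu)$ is a line, subdivided as in (b).

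For each $v$, choose $j$ such that the vertices of $\supp\mu$ over $v$ are among $(j-1,v)$ and $(j,v)$. Put
$$s(\mu)=\sum_v\big((2j-1)\nu(v)+\mu(j,v)-\mu(j-1,v)\big).$$
This is independent of the choices and continuous. On each line $p^{-1}(\nu)$ it is an arclength parameter. Over a compact subset of $|B|$, the vertical coordinates in $\supp\mu$ tend to $+\infty$ or to $-\infty$ together. Thus $(p,s):|S|\to|B|\times\RR$ is a proper continuous bijection, hence a homeomorphism.

Let $m_{j,v}(\nu)$ be the value of $s$ at the point where $\mu(j-1,v)=\mu(j,v)=\nu(v)$. It is continuous on $\St(v)$. The tile $P_{(j,v)}$ is given by $\nu(v)=1$ and $m_{j,v}(\nu)\leq s\leq m_{j+1,v}(\nu)$. For a simplex $\rho$ of $B$, let $O_\rho$ be the open set where $\nu>0$ on $\rho$ and $\nu<1$ outside $\rho$. For $\nu\in O_\rho$, let $g_\rho(\nu,\cdot)$ be the increasing piecewise affine homeomorphism of $\RR$ that interpolates $m_{j,v}(\nu)\mapsto\theta(j,v)$ for $j\in\ZZ$ and $v\in\rho$.

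The sets $O_\rho$ cover $|B|$. Take a subordinate partition of unity $(\chi_\rho)$ and put $t=\sum_\rho\chi_\rho(\nu)g_\rho(\nu,s)$. This is an increasing change of coordinate on each line. If $\nu(v)=1$ and $\nu\in O_\rho$, then $v\in\rho$. This gives (a).
\end{proof}

Let $\tau:S'\to S$ be a simplicial map. A homeomorphism $f:|S'|\to|S|$ is \emph{compatible} with $\tau$ if
$$f^{-1}(P_x)=\bigcup_{\tau y=x}P_y\quad\text{for every vertex $x$ of $S$}.$$
If $S'$ and $S$ are stacks over $B$, we call $\tau$ a \emph{coarsening} if $\tau(j,v)=(\tau_v(j),v)$, where each $\tau_v:\ZZ\to\ZZ$ is nondecreasing and onto.

\begin{lemma}\label{lem:coarse}
Let $\tau:S'\to S$ be a coarsening. The coordinates of Lemma~\ref{lem:stack} can be chosen for $S'$ and $S$ in such a way that the identity of $|B|\times\RR$ is compatible with $\tau$.
\end{lemma}

\begin{proof}
Let $S'$ be defined by intervals $I'(i,v)$. The intervals $I(j,v)=\bigcup_{\tau_v(i)=j}I'(i,v)$ define a stack $S''$. It is a subcomplex of $S$, because $\tau$ is simplicial. Let $v,v'$ be adjacent. In any stack, the pairs $(j,j')$ with $(j,v)\simeq(j',v')$ form a staircase that has exactly one point for each value of $j+j'$. Hence $S''=S$. Now apply Lemma~\ref{lem:stack} with the intervals $I'$ and $I$.
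\end{proof}

\section{Parametrization of the tiling}\label{sec:param}

\begin{definition}
A \emph{tower} consists of complexes $\Delta_n$ $(n\geq0)$, finite-to-one simplicial maps $\tau:\Delta_{n+1}\to\Delta_n$ that admit compatible homeomorphisms, and a nonempty compact set $T_x\subset\RR^d$ for each vertex $x$ of each $\Delta_n$. We require the following.
\begin{itemize}
\item[(T1)] $T_x=\bigcup_{\tau y=x}T_y$.
\item[(T2)] $\varepsilon_n=\sup\{\diam(T_x\cup T_{x'})\,;\,x\simeq x'\text{ in }\Delta_n\}$ tends to $0$.
\item[(T3)] If $x,x'$ are vertices of $\Delta_n$ and $T_x\cap T_{x'}\neq\emptyset$, then $x\simeq x'$.
\end{itemize}
The iterated preimages of a vertex are called its \emph{descendants}.
\end{definition}

Let $\F$ be the set of sequences $f=(f_n)$ of compatible homeomorphisms $f_n:|\Delta_{n+1}|\to|\Delta_n|$. We give it the product of the discrete topologies, which is completely metrizable. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\F$.

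Let $f\in\F$ and $\mu\in|\Delta_n|$. Choose vertices $x_m$ $(m\geq n)$ with $\tau x_{m+1}=x_m$ and $\mu\in f_n\cdots f_{m-1}(P_{x_m})$. Let $C_n(\mu)$ be the unique point of $\bigcap_mT_{x_m}$. Two such choices satisfy $x_m\simeq x'_m$ for all $m$. So by (T2), the map $C_n:|\Delta_n|\to\RR^d$ is well defined and continuous. We have
$$C_nf_n=C_{n+1},\qquad C_n(P_x)=T_x,$$
where the second equality follows from (T1) and compactness. The map $C_n$ depends only on $f_n,f_{n+1},\ldots$. Changing $f_m,f_{m+1},\ldots$ moves it by at most $\varepsilon_m$, so it depends continuously on $f$ for uniform convergence. By (T3),
\begin{equation}\label{eq:near}
C_n(\mu)\in T_x\ \text{ and }\ \mu\in P_{x'}\quad\Longrightarrow\quad x'\simeq x.
\end{equation}
In particular, $C_n^{-1}(T_x)$ lies in a compact set that does not depend on $f$.

\begin{proposition}\label{prop:inj}
Suppose that a tower also satisfies the following condition.
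\begin{itemize}
\item[(T4)] For each $n$ and each finite set $X$ of vertices of $\Delta_n$, there is $f\in\F$ such that $C_n^{-1}(T_x)\subset\St(x)$ for all $x\in X$.
\end{itemize}
Then $C_0$ is injective for generic $f$.
\end{proposition}

\begin{proof}
We use the following modification. Let $\psi$ be a homeomorphism of $|\Delta_N|$ that preserves every $P_y$. Then we may replace $f_N$ by $\psi f_N$, and this replaces $C_N$ by $C_N\psi^{-1}$.

\emph{Step 1. Generically, $C_n^{-1}(T_x)=P_x$ for all $n$ and $x$.} Fix $n$, $x$ and $\varepsilon>0$. Consider the set of all $f$ such that $\mu(x)>1-\varepsilon$ on $C_n^{-1}(T_x)$. It is open, by compactness and the continuous dependence of $C_n$ on $f$. By Baire's theorem, it is enough to show that it is dense.

Let $N>n$ and $f_0,\ldots,f_{N-1}$ be given, and put $g=f_n\cdots f_{N-1}$. By (T4), we can choose $f_N,f_{N+1},\ldots$ such that $K_y=C_N^{-1}(T_y)$ lies in $\St(y)$ for each descendant $y$ of $x$ in $\Delta_N$. Since $K_y$ is compact, $\mu(y)$ is bounded away from $0$ on it. Take $\psi(\mu)=\mu^\eta$ with $\eta>0$. The set $\psi(K_y)$ stays in $\St(y)$, and lies in any given neighborhood of $P_y$ when $\eta$ is small. Moreover, $g(P_y)\subset P_x$. After the modification, $C_n^{-1}(T_x)=\bigcup_yg\psi(K_y)$. For small $\eta$, this set has the required property.

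\emph{Step 2. Generically, $C_n$ is injective on $P_\omega$ for all $n$ and all simplices $\omega$ with $k$ vertices.} We use downward induction on $k$. For $k$ larger than $1+\dim\Delta_0$ there is nothing to prove, as all $|\Delta_n|$ are homeomorphic. Fix $n$, $\omega$ and $\varepsilon>0$. Consider the set of all $f$ such that $C_n$ separates any two points of $P_\omega$ at distance at least $\varepsilon$. It is open by compactness, and we show that it is dense.

We may start from a sequence $f$ that satisfies Step~1 and the assertion for all larger $k$. Let $N>n$ and $g=f_n\cdots f_{N-1}$. The set $g^{-1}(P_\omega)$ is a finite union of cells $P_\rho$, where each $\rho$ has $k$ vertices. Choose an integer $K\geq2$ such that $g$ maps the subsets of this union of diameter at most $3/K$ to sets of diameter less than $\varepsilon$.

Consider one of these cells that is not a point, with cone coordinates $(t,\xi)$. By Step~1, all points of a fiber of $C_N$ belong to the same tiles $P_y$. Hence a fiber that meets $P_\rho$ is contained in it. By the induction hypothesis, a fiber that meets the base $\{t=1\}$ is a single point. By compactness, the diameters of the fibers that meet $\{t\geq t'\}$ tend to $0$ uniformly as $t'\to1$. We can therefore choose successively $0<t_1<\cdots<t_{K-1}<1$ such that:
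\begin{itemize}
\item on each fiber that meets $\{t\geq t_1\}$, we have $t>0$ and $\xi$ varies by at most $1/K$;
\item no fiber meets both $\{t\leq t_i\}$ and $\{t\geq t_{i+1}\}$.
\end{itemize}
Let $\varphi$ be an increasing homeomorphism of $[0,1]$ with $\varphi(t_i)=i/K$. Put $\psi(t,\xi)=(\varphi(t),\xi)$. A fiber contained in $\{t<t_1\}$ is mapped to a set of diameter at most $1/K$. On any other fiber, $\varphi(t)$ varies by at most $2/K$, so its image has diameter at most $3/K$.

Do this in each of the finitely many cells. Let $\psi$ be the identity on all other cells $P_\rho$ with at least $k$ vertices. This is consistent, since $\psi$ fixes the bases of the cones. Extend $\psi$ conically to the cells with $k-1,\ldots,1$ vertices. The result is a homeomorphism of $|\Delta_N|$ that preserves every $P_y$. After the modification, the fibers of $C_n$ in $P_\omega$ have diameter less than $\varepsilon$, and $f_0,\ldots,f_{N-1}$ are unchanged. This completes the induction.

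Step~1 and the case $k=1$ of Step~2 prove the proposition.
\end{proof}

In the plane, we can do without (T4).

\begin{proposition}\label{prop:plane}
Consider a tower in $\RR^2$ in which each $\Delta_n$ is isomorphic to the regular triangulation of the plane. Suppose that the sets $T_x$, for $x$ in $\Delta_0$, form a locally finite cover of $\RR^2$. Then each of them is a closed disk.
\end{proposition}

\begin{proof}
Fix $f\in\F$ and use it to identify all the spaces $|\Delta_n|$. The tile $P_x$ is a hexagon. Its boundary $\Gamma$ is subdivided at level $n$ into at least six arcs of the form $P_y\cap P_{y'}$. Suppose that the images under $C_0$ of two such arcs meet. By (T3), the vertices involved form a simplex, so the two arcs meet.

Hence, for $z\in C_0(\Gamma)$, the arcs of level $n$ whose image contains $z$ are either one arc or two consecutive arcs. Their unions decrease with $n$. By (T2), the intersection of these unions is $\Gamma\cap C_0^{-1}(z)$. So the restriction of $C_0$ to $\Gamma$ has connected fibers. It is not constant, because opposite sides have disjoint images. It follows that $J=C_0(\Gamma)$ is a simple closed curve and that $\Gamma\to J$ has degree $\pm1$. Thus $T_x=C_0(P_x)$ contains the closed disk bounded by $J$.

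A point $z\in\partial T_x$ lies in some other tile $T_{x'}$. Choose chains of descendants $y_n$ of $x$ and $y_n'$ of $x'$ whose tiles contain $z$. By (T3), the sets $P_{y_n}\cap P_{y'_n}$ are nonempty. They form a decreasing sequence of compact subsets of $\Gamma$, and $C_0$ maps their intersection to $z$. So $\partial T_x\subset J$. The exterior of $J$ is connected and unbounded, and it misses $\partial T_x$. Hence it misses $T_x$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:generic}, \ref{thm:coeff} and~\ref{thm:SRS}}\label{sec:balls}

\subsection{The tower of a shift radix system}
Assume~\eqref{eq:H}. If $c\in\{0,\pm1\}^k$, $k\le d$, has first nonzero entry $c_i$, then
\begin{equation}\label{eq:sign}
0<|\ell(c)|\leq\tfrac12,\qquad\sgn\ell(c)=\sgn(r_ic_i).
\end{equation}
Call an integer word $c$ of length at most $d+1$ \emph{small} if its entries lie in $\{0,\pm1\}$ and $r_{j-i}c_ic_j<0$ for any two consecutive nonzero entries $c_i,c_j$ with $i<j$. Factors and reversals of small words are small. By~\eqref{eq:sign},
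\begin{equation}\label{eq:small}
(c_0,c)\text{ is small}\iff c\text{ is small and }|c_0+\ell(c)|\leq1.
\end{equation}

For $0\leq k\leq d$, let $\Delta^k$ be the complex on $\ZZ^k$ in which $z\simeq z'$ if $z-z'$ is small. By~\eqref{eq:sign} and~\eqref{eq:small}, $\Delta^k$ is a stack over $\Delta^{k-1}$ with vertical first coordinate and $\theta(j,v)=j+\ell(v)$. By reversal, it is also a stack over $\Delta^{k-1}$ with vertical last coordinate. Applying Lemma~\ref{lem:stack} $d$ times, we obtain a homeomorphism
\begin{equation}\label{eq:cubes}
|\Delta^d|\to\RR^d\quad\text{that maps $P_z$ onto $Q(z)$}.
\end{equation}

\begin{lemma}
The map $\tau:\Delta^d\to\Delta^d$ is a coarsening over $\Delta^{d-1}$, where the vertical coordinate is $-\sgn(r_d)z_d$ in the source and the first coordinate in the target. The complexes $\Delta_n=\Delta^d$, with the sets $T_z=A^n\T(z)$ at level $n$, form a tower.
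\end{lemma}

\begin{proof}
If $c=z-z'$, then
\begin{equation}\label{eq:round}
\tau z-\tau z'=(c_0,c_1,\ldots,c_{d-1})\quad\text{with}\quad|c_0+\ell(c)|<1.
\end{equation}
By~\eqref{eq:small}, $\tau$ is simplicial. It is monotone and onto in the vertical direction, because $0<|r_d|<1$. So it is a coarsening, and Lemma~\ref{lem:coarse} provides a compatible homeomorphism.

The map $A$ is invertible, $\|A^d\|_\infty\leq1/2$, and $\|\tau z-Az\|_\infty<1$. Hence the limits that define $\T(z)$ exist uniformly, and $\T(z)$ is a nonempty compact set within a bounded distance of $z$. This gives (T2), and (T1) follows from the definition.

Suppose that $\T(z)$ and $\T(z')$ meet. Then there are chains of descendants $z^{(n)}$, $z'^{(n)}$ such that $\T(z^{(n)})$ meets $\T(z'^{(n)})$ for all $n$. Their differences are therefore bounded. Write $z^{(n)}-z'^{(n)}=(c_{n+1},\ldots,c_{n+d})$. By~\eqref{eq:round},
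$$|c_i+\ell(c_{i+1},\ldots,c_{i+d})|<1\qquad(i\geq1).$$
The number $M=\max|c_i|$ satisfies $M<1+M/2$, so $M\leq1$. If $c_i\neq0$, then $\ell(c_{i+1},\ldots,c_{i+d})$ has the sign opposite to $c_i$. By~\eqref{eq:sign}, $z-z'$ is small. This is (T3).
\end{proof}

\subsection{Verification of (T4)}
Let $p_k:\Delta^d\to\Delta^k$ be the projection on the first $k$ coordinates. We use the same symbol for shorter words. Let $q_i:\Delta^d\to\Delta^1$ be the $i$-th coordinate. We identify $|\Delta^1|$ with $\RR$ by sending a function $\mu$ supported in $\{j-1,j\}$ to $j-\frac12+\frac12(\mu(j)-\mu(j-1))$. Then $P_j=[j-\frac12,j+\frac12]$ and $\St(j)=(j-1,j+1)$.

The next lemma gains one coordinate of the open star at each subdivision.

\begin{lemma}\label{lem:push}
Let either $k=0$ and $L=2$, or $1\leq k<d$ and $L=1$. Let $(K_y)_{y\in Y}$ be a family of compact subsets of $|\Delta^d|$, with $Y\subset\ZZ^d$ finite. Suppose that every $\mu\in K_y$ satisfies
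\begin{equation}\label{eq:K}
p_k\mu\in\St(p_ky),\qquad|q_i\mu-y_i|<\frac{L+1}2\quad(1\leq i\leq d).
\end{equation}
Then there is a homeomorphism $f$ compatible with $\tau$ such that $q_{i+1}f=q_i$ for $i<d$ and
$$p_{k+1}f(K_y)\subset\St(p_{k+1}\tau y)\qquad(y\in Y).$$
\end{lemma}

\begin{proof}
Identify the source and the target with $|\Delta^{d-1}|\times\RR$ by Lemma~\ref{lem:coarse}. Let $\theta(j,v)$ be the numbers used for the target in these coordinates. We look for $f$ of the form $(\nu,t)\mapsto(\nu,\varphi_\nu(t))$, where each $\varphi_\nu$ is an increasing homeomorphism of $\RR$. Such a map satisfies $q_{i+1}f=q_i$ for $i<d$. It is compatible with $\tau$ if $\varphi_\nu$ fixes each point of
$$F_\nu=\{\theta(j,v)\,;\,j\in\ZZ,\ \nu(v)=1\}.$$
In Steps 1 to 3, we fix $\nu$. The \emph{slice} of a set is its intersection with the line $\{\nu\}\times\RR$.

\emph{Step 1. Blocks.} Consider the words $w=(j,u)$ with $j\in\ZZ$ and $u\in p_k(\supp\nu)$, and put $\lambda(w)=j+\ell(u)$. By~\eqref{eq:sign}, these numbers are distinct. Moreover, for $v,v'\in\supp\nu$,
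$$\lambda(j,p_kv)<\lambda(j',p_kv')\quad\Longrightarrow\quad j+\ell(v)<j'+\ell(v').$$
The intervals $E(j,v)$ of the target are ordered like the numbers $j+\ell(v)$. So those with $(j,p_kv)=w$ are consecutive. We call their union the \emph{block} $E(w)$. The blocks are ordered by $\lambda$. By Lemma~\ref{lem:stack}, the slice of $p_{k+1}^{-1}\St(j,u)$ is the open interval $J(j,u)$ from the beginning of $E(j,u)$ to the end of $E(j+1,u)$.

\emph{Step 2. The requirements are consistent.} A \emph{constraint} is a pair $(K,y)$, where $K$ is either a nonempty slice of $K_y$ with $y\in Y$, or a nonempty slice of the source tile $P_y$ with $y\in\ZZ^d$. In both cases the points of $K$ satisfy~\eqref{eq:K}. Put $w_y=p_{k+1}\tau y$. We want to map $K$ into $J(w_y)$. We claim that, for two constraints $(K,y)$ and $(K',y')$,
\begin{equation}\label{eq:key}
t\in K,\quad t'\in K',\quad t\leq t'\qquad\Longrightarrow\qquad\lambda(w_y)\leq\lambda(w_{y'})+1.
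\end{equation}

Let $c=y-y'$, and let $c_0$ be as in~\eqref{eq:round}. For $i<d$, the function $q_i$ is constant on the source line. Hence $|c_i|<L+1$, that is, $|c_i|\leq L$. By Lemma~\ref{lem:stack}(b), $-\sgn(r_d)q_d$ is nondecreasing along this line. Hence $-\sgn(r_d)c_d\leq L$. Thus
$$-r_ic_i\leq L|r_i|\qquad(1\leq i\leq d).$$
It follows that $c_0<1-\ell(c)\leq1+L/2\leq2$, so $c_0\leq1$.

The word $p_kc$ is small, and $\lambda(w_y)-\lambda(w_{y'})=c_0+\ell(p_kc)$. If $\ell(p_kc)\leq0$, we are done. Otherwise $k\geq1$ and $L=1$, and the first nonzero entry $c_i$ of $c$ satisfies $r_ic_i=|r_i|$. Then $\ell(c)\geq|r_i|-\sum_{m>i}|r_m|>0$. So $c_0\leq0$, and $c_0+\ell(p_kc)\leq1/2$. This proves~\eqref{eq:key}.

\emph{Step 3. Construction on one line.} Let $\zeta$ be an endpoint of a block. Put
$$\zeta^-=\max\bigcup_{J(w_y)\subset(-\infty,\zeta)}K,\qquad\zeta^+=\min\bigcup_{J(w_y)\subset(\zeta,\infty)}K,$$
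where the unions run over the constraints $(K,y)$. The slices of the tiles $P_y$ form a locally finite cover of the line. Each of them already lies in $J(w_y)$, since the identity is compatible with $\tau$. There are only finitely many other constraints. Hence $\zeta^-$ and $\zeta^+$ exist, are nondecreasing in $\zeta$, and tend to $\pm\infty$ with $\zeta$.

If $J(w_{y'})$ lies to the left of $\zeta$ and $J(w_y)$ to the right, then $\lambda(w_y)>\lambda(w_{y'})+1$. So~\eqref{eq:key} gives $\zeta^-<\zeta^+$. Put $\zeta^*=(1-s_\zeta)\zeta^-+s_\zeta\zeta^+$, where $s_\zeta\in(0,1)$ is strictly increasing in $\zeta$. Then $\zeta^*$ is strictly increasing too. Let $\varphi$ be an increasing homeomorphism of $\RR$ with $\varphi(\zeta^*)=\zeta$ for all $\zeta$. It maps $K$ into $J(w_y)$ for every constraint.

A point $\theta(j,v)\in F_\nu$ lies in two source tiles whose vertices are mapped to $(j-1,v)$ and $(j,v)$. With $u=p_kv$, both this point and its image under $\varphi$ therefore lie in $J(j-1,u)\cap J(j,u)$, which is the interior of $E(j,u)$. Each block contains finitely many points of $F_\nu$. After composing $\varphi$ with an increasing homeomorphism that preserves every block, we may assume that $\varphi$ fixes $F_\nu$ pointwise. The constraints are still satisfied.

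\emph{Step 4. Gluing.} The map $\varphi$ constructed for $\nu$ also works for all $\nu'$ near $\nu$. Indeed, $F_{\nu'}\subset F_\nu$ for such $\nu'$, the finitely many sets $K_y$ are compact, and their targets $p_{k+1}^{-1}\St(w_y)$ are open. The slices of these targets are intervals, so all requirements are preserved by convex combinations. A partition of unity on $|\Delta^{d-1}|$ now gives $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SRS}]
We check (T4). Let $X$ be a finite set of vertices of $\Delta_n$, and put $m=n+2d-1$. Choose $f_m,f_{m+1},\ldots$ arbitrarily. Let $y$ be a vertex of $\Delta_m$ and $\mu\in C_m^{-1}(T_y)$. By~\eqref{eq:near}, every integer $j$ with $q_i\mu\in P_j$ satisfies $|j-y_i|\leq1$. Hence $|q_i\mu-y_i|<3/2$ for all $i$.

We choose $f_{m-1},\ldots,f_n$ successively by Lemma~\ref{lem:push}. At level $N$, we apply it to the sets $K_y=C_N^{-1}(T_y)$, where $y$ runs through the descendants of $X$. Its conclusion passes to the next level, because
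$$C_{N-1}^{-1}(T_x)=\bigcup_{\tau y=x}f_{N-1}(K_y).$$
In the first $d$ steps, we take $k=0$ and $L=2$. Each step shifts the bounds on the coordinates, and gives the bound $|q_1\mu-y_1|<1$ for the new first coordinate. After these steps, $|q_i\mu-y_i|<1$ holds for all $i$. This is~\eqref{eq:K} for $k=L=1$. In the remaining $d-1$ steps, we take $L=1$ and $k=1,\ldots,d-1$. Each of them yields~\eqref{eq:K} for $k+1$. At the end we have $C_n^{-1}(T_x)\subset\St(x)$ for $x\in X$.

By Proposition~\ref{prop:inj} and~\eqref{eq:cubes}, there is a continuous injection $\RR^d\to\RR^d$ that maps $Q(z)$ onto $\T(z)$. It is proper, since $\T(z)$ stays within a bounded distance of $z$. By invariance of domain, it is a homeomorphism.

The remaining assertions concern the cubes. A nonzero small word of length $d$ is determined by its support and one sign, so there are $2(2^d-1)$ of them. Finally, $k+1$ pairwise intersecting cubes meet in a box of dimension $d-k$. This follows by induction on $d$ from the stack structure. Either the $k+1$ vertices have distinct projections and their intervals share a nondegenerate interval, or they have $k$ projections and their intervals share one point.
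\end{proof}

\subsection{Pisot units}
Let $\beta$ be a Pisot unit with minimal polynomial
$$X^{d+1}-a_0X^d-\cdots-a_d=(X-\beta)(X^d+r_1X^{d-1}+\cdots+r_d).$$
With $r_0=1$ and $r_{d+1}=0$, we have
\begin{equation}\label{eq:ra}
\beta r_k=a_k+r_{k+1}\qquad(0\leq k\leq d).
\end{equation}
We recall from~\cite[Section 6]{BSSST} why the $\beta$-tiles are linear images of the tiles $\T(z)$. By~\eqref{eq:ra}, the numbers $r_0,\ldots,r_d$ form a basis of $\ZZ[\beta]$. So $x(z)=\{\ell(z)\}$ is a bijection from $\ZZ^d$ onto $\ZZ[\beta]\cap[0,1)$, and $\{\beta x(z)\}=x(\tau z)$. The linear map
$$\Psi z=\sum_{k=1}^dz_k\Phi(r_k)-\ell(z)\Phi(1)$$
is invertible, because the vectors $(r_k,\Phi(r_k))$, $0\leq k\leq d$, are linearly independent. By~\eqref{eq:ra}, it conjugates $A$ to the multiplication by $\Phi(\beta)$. Since $\Phi(x(z))=\Psi z+x(z)\Phi(1)$, we get $\T_\beta(x(z))=\Psi\T(z)$. It therefore remains to check~\eqref{eq:H} for the units in question.

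\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Put $S=|a_1|+\cdots+|a_d|$, so that $a_0\geq2S+1>S+1$. By Rouch\'e's theorem, $d$ roots lie in the open unit disk. The polynomial is negative at $1$, so the last root is a real number $\beta>1$. Hence the polynomial is irreducible and $\beta$ is a Pisot unit.

Put $R=|r_1|+\cdots+|r_d|$. By~\eqref{eq:ra}, we have $\beta\geq2S+1-|r_1|$ and
$$(\beta-1)R\leq S-|r_1|\leq\tfrac12(\beta-1).$$
Thus $R\leq1/2$. For $1\leq k\leq d$, we also obtain
$$\beta\Big(|r_k|-\sum_{i>k}|r_i|\Big)\geq|a_k|-\sum_{i>k}|a_i|-R\geq\tfrac12.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\alpha_1,\ldots,\alpha_d$ be the other conjugates of a Pisot unit, in order of decreasing modulus. Let $0<\kappa\leq1$ and $\eta=2^{-d-2}\kappa$. We first show that~\eqref{eq:H} follows from these conditions:
\begin{itemize}
\item[(a)] $|\alpha_1|\leq\eta$, and $|\alpha_{k+1}|\leq\eta|\alpha_k|$ unless $\alpha_{k+1}=\overline{\alpha_k}$;
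\item[(b)] $|\alpha_k+\overline{\alpha_k}|\geq\kappa|\alpha_k|$ for all $k$.
\end{itemize}
Up to sign, $r_k$ is the $k$-th elementary symmetric function of the $\alpha_i$. Put $m_k=|\alpha_1\cdots\alpha_k|$. The terms of largest modulus add up to $\alpha_1\cdots\alpha_{k-1}(\alpha_k+\overline{\alpha_k})$ if $\alpha_{k+1}=\overline{\alpha_k}$, and to $\alpha_1\cdots\alpha_k$ otherwise. Every other term has modulus at most $\eta m_k$. Hence
$$|r_k|\geq\tfrac34\kappa m_k>0,\qquad|r_{k+1}|\leq2^d\eta m_k=\tfrac14\kappa m_k.$$
So $|r_{k+1}|\leq|r_k|/3$ for all $k\geq0$, which implies~\eqref{eq:H}.

For (b), we use the following form of Baker's theorem~\cite{BW}. Given nonzero algebraic numbers $\gamma_1,\ldots,\gamma_s$, there is a constant $C$ such that $|\gamma_1^{n_1}\cdots\gamma_s^{n_s}-1|$ is either $0$ or at least $N^{-C}$, whenever $N\geq\max(2,|n_1|,\ldots,|n_s|)$. Every positive power of a Pisot number has the same degree as the number itself, since exactly one embedding sends it outside the unit disk. Applying this to the square, we see that no conjugate $\alpha$ satisfies $\alpha=-\overline\alpha$. So $|\alpha+\overline\alpha|/|\alpha|=|(-1)\alpha/\overline\alpha-1|$ is never $0$.

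(1) By Baker's theorem, $\beta^n$ satisfies (b) with $\kappa=n^{-C}$ for $n\geq2$. By a theorem of Smyth~\cite{Smyth}, two distinct conjugates of a Pisot number have the same modulus only if they are complex conjugate. Hence $|\alpha_1^n|$ and the ratios in (a) decrease exponentially with $n$. So (a) holds for all large $n$.

(2) Let $s$ be the unit rank of $K$. For a positive unit $\beta$, let $\lambda_1,\ldots,\lambda_s$ be the values of $-\log|\alpha|$ at the archimedean places other than the identity. By Dirichlet's theorem, this identifies the positive units with a lattice in $\RR^s$. The Pisot units $\beta\leq X$ that generate $K$ correspond to the lattice points with
$$\lambda_j>0\quad(1\le j\le s),\qquad\sum_jn_j\lambda_j\leq\log X,$$
where $n_j$ is $1$ for a real place and $2$ for a complex place. Their number is of order $(\log X)^s$.

In a basis of fundamental units, their exponents are $O(\log X)$. By Baker's theorem, they all satisfy (b) with $\kappa=(\log X)^{-C}$ for large $X$, where $C$ depends only on $K$. If (a) fails, then some $\lambda_j$ or some $|\lambda_i-\lambda_j|$ with $i\ne j$ is smaller than $\log(1/\eta)=O(\log\log X)$. This happens for $O((\log X)^{s-1}\log\log X)$ lattice points.
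\end{proof}

\section{Proof of Theorem~\ref{thm:AR}}\label{sec:AR}

Let $\langle x\rangle$ be the sum of the coordinates of $x\in\ZZ^3$, and let $\Lambda=\{x\in\ZZ^3\,;\,\langle x\rangle=0\}$. We use one known fact: the sets $\T_\sigma+\pi\lambda$ with $\lambda\in\Lambda$ tile the plane. It follows from the pure discrete spectrum of $\sigma$, proved in~\cite{BJS12}; see also~\cite{BK,IR}.

\subsection{Expansions and their differences}
Put
$$w_i^{(n)}=\sigma_{i_0}\cdots\sigma_{i_{n-1}}(i),\qquad e_i^{(n)}=\lBF(w_i^{(n)}),\qquad g_n=e_{i_n}^{(n)}.$$
For $j=i_n$ and $i\neq j$, we have
\begin{equation}\label{eq:words}
w_j^{(n+1)}=w_j^{(n)},\qquad w_i^{(n+1)}=w_j^{(n)}w_i^{(n)}.
\end{equation}
The vectors $e_1^{(n)},e_2^{(n)},e_3^{(n)}$ form a basis of $\ZZ^3$. Since $e_i^{(n+p)}=\mathbf Me_i^{(n)}$, their projections tend to $0$ exponentially.

Let $X_n$ be the set of $x\in\ZZ^3$ with $0\leq\langle x\rangle<\max_i\langle e_i^{(n)}\rangle$. Thus $X_0=\Lambda$. The \emph{parent} of $y\in X_{n+1}$ is $y-g_n$ if $\langle y\rangle\geq\langle g_n\rangle$, and $y$ otherwise. It lies in $X_n$. Every $x\in X_n$ is a parent: of $x$ if $\langle x\rangle<\langle g_n\rangle$, and of $x+g_n$ otherwise. A \emph{thread} is a sequence $x_n\in X_n$ in which each term is the parent of the next one. Its \emph{limit} is $\lim\pi x_n$.

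The next lemma is a geometric form of the Ostrowski-type numeration for these words (see~\cite{JP}).

\begin{lemma}\label{lem:sums}
We have $\T_\sigma=\{\sum_{n\geq0}\epsilon_n\pi g_n\,;\,\epsilon_n\in\{0,1\}\}$. The limits of the threads that start at $\lambda\in\Lambda$ form the set $\T_\sigma+\pi\lambda$.
\end{lemma}

\begin{proof}
Let $u^{(n)}$ be the fixed point of $\sigma_{i_n}\cdots\sigma_{i_{n+p-1}}$, so that $u^{(n)}=\sigma_{i_n}(u^{(n+1)})$. If $w$ is a prefix of $u^{(n+1)}$, then $\sigma_{i_n}(w)$ and $\sigma_{i_n}(w)i_n$ are prefixes of $u^{(n)}$. So every finite sum $\sum\epsilon_ng_n$ is the abelianization of a prefix of $u^{(0)}$. Hence $\T_\sigma$ contains all the sums in the statement, and in particular the limits of the threads that start at $0$.

Conversely, by~\eqref{eq:words} and induction, the abelianization of a proper prefix of $w_i^{(n)}$ is the $n$-th term of a thread that starts at $0$. Every prefix of $u^{(0)}$ is of this form for all large $n$. So the limits of these threads form a dense subset of $\T_\sigma$, and this subset is compact. Finally, the parent map commutes with the translations by $\Lambda$.
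\end{proof}

For $c\in\ZZ^3$, let $t_j=\langle c\rangle-c_j$ be the sum of the two coordinates other than $c_j$. A \emph{path} is a sequence $(c^{(n)})_{n\geq0}$ in $\ZZ^3$ with $c^{(0)}\in\Lambda$, in which the letter $j=i_n$ changes only the $j$-th coordinate, by the rule
\begin{equation}\label{eq:rule}
c_j^{(n+1)}=c_j^{(n)}-t_j^{(n)}+\delta_n,\qquad\delta_n\in\{0,\pm1\}.
\end{equation}
By~\eqref{eq:words}, this means that $c^{(n)}$ is the coordinate vector of $c^{(0)}+\sum_{k<n}\delta_kg_k$ in the basis $e^{(n)}$. In particular, the difference of two threads gives a path. Bounded paths play the role of the walks in the boundary graphs of~\cite{ST,Loridant}. We will often use the following consequence of~\eqref{eq:rule}:
\begin{equation}\label{eq:drift}
\text{the letter $j$ cannot increase $c_j$ if $t_j>0$, and cannot decrease it if $t_j<0$.}
\end{equation}

\begin{lemma}\label{lem:paths}
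Two threads with the same limit give a bounded path. Every bounded path satisfies $\pi c^{(0)}=-\sum_n\delta_n\pi g_n$.
\end{lemma}

\begin{proof}
Let $(x_n)$ and $(x'_n)$ have the same limit. It is enough to consider $n=mp$, where $c^{(n)}=\mathbf M^{-m}(x_n-x'_n)$. The projection $\pi c^{(n)}=-\sum_{k\geq0}\delta_{n+k}\pi g_k$ is bounded. The expanding component is bounded as well, since $x_n-x'_n=O(\beta^m)$ for the dominant eigenvalue $\beta$ of $\mathbf M$. The second assertion follows from $\pi e_i^{(n)}\to0$.
\end{proof}

\subsection{The tower}
Split $(i_n)$ into maximal runs of equal letters. A run is a \emph{pivot} if it is the first run, or if the letters before and after it are different. There are infinitely many pivots, since all three letters recur.

During a run of the letter $j$, the two coordinates of a thread on the vectors $e_i^{(n)}$ with $i\neq j$ stay constant. For a pivot, we call this pair the \emph{label} of the thread. Every element of $\ZZ^2$ is a label, because $X_n$ meets every class modulo $g_n$. Let $\Delta_m$ be the complex on the labels at the $m$-th pivot $(m\geq0)$, in which two labels are equal or adjacent if their difference $(a,b)$ satisfies
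\begin{equation}\label{eq:hex}
\max(|a|,|b|,|a+b|)\leq1.
\end{equation}
This is the regular triangulation of the plane. With either coordinate as the vertical one, it is a stack over the line complex on $\ZZ$, with $\theta(j,v)=j+v/2$.

\begin{lemma}\label{lem:ARcoarse}
The label of a thread at a pivot determines its label at the preceding pivot. The resulting map $\tau:\Delta_{m+1}\to\Delta_m$ is a coarsening, for a suitable choice of vertical coordinates.
\end{lemma}

\begin{proof}
Number the runs from the first of the two pivots to the second by $1,\ldots,s$. They use two letters alternately. Let $j$ be the letter of run $1$, let $k$ be that of run $2$, and let $l$ be the third letter. The $l$-th coordinate of a thread is constant during all these runs. We take it as the base coordinate in both stacks.

Consider the path given by two threads, ordered so that $b=c_l\geq0$. During run $i$, let $y_i$ be the constant value of $t_j$ or $t_k$, according to the letter of this run. The differences of the labels at the two pivots are $(y_1-b,b)$ and $(y_s-b,b)$. For $1<i<s$, the values of the active coordinate before and after run $i$ are $y_{i-1}-b$ and $y_{i+1}-b$. By~\eqref{eq:drift},
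\begin{equation}\label{eq:alt}
\begin{aligned}
y_{i+1}\geq0&\quad\Longrightarrow\quad y_i\leq b\ \text{ or }\ y_{i-1}\geq0,\\
y_{i+1}\leq b&\quad\Longrightarrow\quad y_i\geq0\ \text{ or }\ y_{i-1}\leq b.
\end{aligned}
\end{equation}

We claim that for $i=1$ the first alternative always holds. Let $v_j,v_k,v_l$ be the lengths of the three words $w^{(n)}_j,w^{(n)}_k,w^{(n)}_l$ at the time $n$ between runs $1$ and $2$. Run $1$ is either the first run or is preceded by the letter $l$. So~\eqref{eq:words} gives $v_j\leq v_l\leq v_k$. By the definition of $X_n$,
$$-v_k<(y_2-b)v_j+bv_l+(y_1-b)v_k<v_k.$$
If $y_2\geq0$, the first two terms have a nonnegative sum, so $y_1\leq b$. If $y_2\leq b$, their sum is at most $bv_k$, so $y_1\geq0$. This proves the claim.

Suppose now that $y_s$ satisfies one of the inequalities $y\geq0$, $y\leq b$. Descending with~\eqref{eq:alt}, we find that $y_1$ satisfies the same inequality if $s$ is odd, and the other one if $s$ is even. For $b=0$, this shows that $\tau$ is well defined and monotone in the vertical direction, with a sense that depends only on $s$. It is onto, because every label belongs to a thread. Hence it maps vertically consecutive labels to equal or consecutive labels. For $b=1$, we see that $y_s\in\{0,1\}$ implies $y_1\in\{0,1\}$. So $\tau$ is simplicial.
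\end{proof}

For a vertex $x$ of $\Delta_m$, let $T_x$ be the set of limits of the threads with label $x$. It is nonempty and compact, and (T1) holds. If two threads have equal or adjacent labels at a pivot, two coordinates of their difference are at most $1$ in modulus at that time. The third is bounded too, by the definition of $X_n$, since the lengths of the three words have bounded ratios. This gives (T2). At level $0$, the sets $T_x$ are the tiles $\T_\sigma+\pi\lambda$. Condition (T3) is where the graph $G$ enters.

\subsection{Bounded paths and the graph $G$}
Let $M\geq2$. Consider the integer vectors in $[-M,M]^3$ that have both $M$ and $-M$ among their entries. Up to sign, they form a triangle with $2M$ steps on each side. Side $j$ consists of the vectors whose two coordinates other than $c_j$ are $M$ and $-M$.

Let us apply~\eqref{eq:rule} to $(M,-M,u)$, without leaving $[-M,M]^3$. The letter $3$ changes $u$ by at most $1$. The letter $1$ requires $u\geq M-1$. It fixes the vector if $u=M-1$, and moves it by at most one step along side $1$ if $u=M$. The letter $2$ behaves in the same way for $u\leq-M+1$. So the triangle cannot be left, and its transitions are those described in Definition~\ref{def:G}. For $M=2$, we get exactly $G$. For $M>2$, collapsing the $2M-3$ middle points of each side to one point maps every walk to a walk in $G$.

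\begin{lemma}\label{lem:T3}
Suppose that $(i_n)$ is not the label of an infinite walk in $G$. Then, in every bounded path and during every pivot, the two constant coordinates satisfy~\eqref{eq:hex}.
\end{lemma}

\begin{proof}
In a path, the numbers $t_1,t_2,t_3$ are never all positive or all negative. Indeed, by~\eqref{eq:drift} this property would propagate backwards to time $0$, where their sum is $0$.

We argue by induction on $M=\max_n\|c^{(n)}\|_\infty$. Let $M\leq1$. If~\eqref{eq:hex} fails, then up to sign the two constant coordinates are equal to $1$ at some time $n$. So $t_j^{(n)}=2$ for $j=i_n$, and $c_j^{(n)}\geq c_j^{(n+1)}+1\geq0$. Then $t_1,t_2,t_3$ are all positive at time $n$, a contradiction.

Let $M\geq2$. No $c^{(n)}$ has both $M$ and $-M$ as entries. Otherwise a tail of $(i_n)$ would label a walk in $G$, and by periodicity so would $(i_n)$. We will construct a path with smaller maximum and with the same constant coordinates during all pivots.

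Consider a maximal time interval $I$ on which a given coordinate is constantly $M$ or constantly $-M$. By symmetry, suppose that $c_1=M$ on $I$. Then $t_2,t_3\geq1$ on $I$, and hence $t_1\leq0$. By~\eqref{eq:drift}, $c_2$ and $c_3$ are nonincreasing on $I$. Note that
\begin{equation}\label{eq:2M}
t_2+t_3-t_1=2M\geq4\quad\text{on }I.
\end{equation}
If $I$ were infinite, the path would be eventually constant. As all letters recur, we would have $|t_j|\leq1$ for all $j$, contrary to~\eqref{eq:2M}.

So $I$ ends with a letter $1$ that decreases $c_1$, which requires $t_1\geq0$. Since $t_1=c_2+c_3$ is nonincreasing and nonpositive on $I$, it is zero throughout $I$. Thus $c_2=-c_3$ is constant on $I$, of modulus less than $M$. It follows that $0\notin I$, and that $c_1=M-1$ just before and just after $I$.

If the letter $2$ occurs within $I$, then $t_2=1$, because $c_2$ is constant. The same holds for the letter $3$. By~\eqref{eq:2M}, at most one of these two letters occurs within $I$. Its runs are then preceded and followed by the letter $1$, so they are not pivots.

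Now replace $c_1$ by $M-1$ on $I$. Every letter $j$ that occurs within $I$ or at its two ends then has $t_j=0$, and~\eqref{eq:rule} holds with $\delta_n=0$. The constant coordinates during the pivots are unchanged. The intervals $I$ for the various coordinates and signs are disjoint, and are separated by times at which $\|c^{(n)}\|_\infty<M$. So we can make all these replacements at once. The new path has maximum $M-1$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AR} (disk-like tiles)]
Suppose that $(i_n)$ does not label an infinite walk in $G$. Lemmas~\ref{lem:paths} and~\ref{lem:T3} give (T3). By Lemmas~\ref{lem:ARcoarse} and~\ref{lem:coarse}, the complexes $\Delta_m$ and the sets $T_x$ form a tower. By Proposition~\ref{prop:plane}, $\T_\sigma$ is a closed disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AR} (non-disk-like tiles)]
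We use the following fact~\cite[Lemma 5.1]{BG}; see also~\cite{BaWa}. A closed disk that tiles the plane by a lattice has either six neighbors, or eight neighbors of which four meet it in a single point.

By Lemmas~\ref{lem:sums} and~\ref{lem:paths}, a bounded path that starts at $\lambda$ gives a point of $\T_\sigma\cap(\T_\sigma+\pi\lambda)$, namely $\sum\epsilon_n\pi g_n$, where $\delta_n=\epsilon'_n-\epsilon_n$ with $\epsilon_n,\epsilon_n'\in\{0,1\}$. The constant sequence $(1,-1,0)$ is a path, with $\delta_n=0$ whenever $i_n=3$. At these times we may choose $\epsilon_n=\epsilon'_n$ freely, and $\pi g_n\ne0$. So the six permutations of $(1,-1,0)$ give six neighbors that meet $\T_\sigma$ in more than one point. To show that $\T_\sigma$ is not a disk, it is enough to find one more neighbor.

Suppose that $(i_n)$ labels an infinite walk in $G$. Lift it to a sequence $c^{(n)}$ in $[-2,2]^3$ that satisfies~\eqref{eq:rule}. Within one step of a corner of the triangle, only two letters can be read. Hence the walk visits the midpoint of a side. Let $N$ be the first time it does so. If $N=0$, we have a bounded path that starts at a permutation of $(0,-2,2)$.

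Let $N>0$. Up to sign and a permutation of the letters, the vectors before time $N$ are among $(-1,-2,2)$, $(-2,-2,2)$ and $(-2,-1,2)$, and
$$c^{(N-1)}=(-1,-2,2),\qquad i_{N-1}=1,\qquad c^{(N)}=(0,-2,2).$$
The letters $i_0,\ldots,i_{N-1}$ lie in $\{1,2\}$. If they are all equal to $1$, replace the vectors before time $N$ by $(0,-2,2)$. Otherwise, replace them by $(-1,-1,2)$ up to the first letter $2$, and by $(-1,-2,2)$ after it. In both cases~\eqref{eq:rule} still holds.

We have obtained a bounded path that starts at a vector of $\Lambda$ with an entry $\pm2$. This gives a further neighbor, so $\T_\sigma$ is not a disk.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Condition~\eqref{eq:H} is sufficient but not necessary, as the Tribonacci fractal shows. A full classification of the balls in dimension $d\geq3$ remains open. In particular, our results do not cover the roots of $X^{d+1}-X^d-\cdots-X-1$ for $d\geq3$, although they cover all large powers of these roots.

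The homeomorphism of Theorem~\ref{thm:SRS} comes from a category argument. We do not know whether it can be chosen H\"older continuous, as the planar boundary parametrization of~\cite{Loridant} is. It would also be useful to know whether (T4) follows from the other axioms for towers of shift radix systems. This would give a criterion for balls in terms of neighbors alone.

Sections~\ref{sec:models} and~\ref{sec:param} do not use self-similarity, and the maps $\tau$ may change from one level to the next. This suggests applying them to products of Brun or Jacobi--Perron substitutions. For Arnoux--Rauzy products, it remains to decide whether a fractal that is not a disk can be simply connected.

\begin{thebibliography}{99}
\bibitem{AG} S.~Akiyama and N.~Gjini, \emph{Connectedness of number theoretic tilings}, Discrete Math. Theor. Comput. Sci. 7 (2005), 269--312.
\bibitem{AL} S.~Akiyama and B.~Loridant, \emph{Boundary parametrization of self-affine tiles}, J. Math. Soc. Japan 63 (2011), 525--579.
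\bibitem{AI} P.~Arnoux and S.~Ito, \emph{Pisot substitutions and Rauzy fractals}, Bull. Belg. Math. Soc. Simon Stevin 8 (2001), 181--207.
\bibitem{BW} A.~Baker and G.~W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. 442 (1993), 19--62.
\bibitem{BG} C.~Bandt and G.~Gelbrich, \emph{Classification of self-affine lattice tilings}, J. London Math. Soc. 50 (1994), 581--593.
\bibitem{BaWa} C.~Bandt and Y.~Wang, \emph{Disk-like self-affine tiles in $\RR^2$}, Discrete Comput. Geom. 26 (2001), 591--601.
\bibitem{BK} M.~Barge and J.~Kwapisz, \emph{Geometric theory of unimodular Pisot substitutions}, Amer. J. Math. 128 (2006), 1219--1282.
\bibitem{BJS12} V.~Berth\'e, T.~Jolivet and A.~Siegel, \emph{Substitutive Arnoux--Rauzy sequences have pure discrete spectrum}, Unif. Distrib. Theory 7 (2012), 173--197.
\bibitem{BJS14} V.~Berth\'e, T.~Jolivet and A.~Siegel, \emph{Connectedness of fractals associated with Arnoux--Rauzy substitutions}, RAIRO Theor. Inform. Appl. 48 (2014), 249--266.
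\bibitem{BSSST} V.~Berth\'e, A.~Siegel, W.~Steiner, P.~Surer and J.~M.~Thuswaldner, \emph{Fractal tiles associated with shift radix systems}, Adv. Math. 226 (2011), 139--175.
\bibitem{Bowen} R.~Bowen, \emph{Markov partitions are not smooth}, Proc. Amer. Math. Soc. 71 (1978), 130--132.
\bibitem{CT} G.~R.~Conner and J.~M.~Thuswaldner, \emph{Self-affine manifolds}, Adv. Math. 289 (2016), 725--783.
\bibitem{Daverman} R.~J.~Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.
\bibitem{DLN} G.~Deng, C.~Liu and S.-M.~Ngai, \emph{A class of self-affine tiles in $\RR^d$ that are $d$-dimensional tame balls}, arXiv:2209.03008.
\bibitem{DM} F.~Durand and A.~Messaoudi, \emph{Boundary of the Rauzy fractal sets in $\RR\times\mathbb C$ generated by $P(x)=x^4-x^3-x^2-x-1$}, Osaka J. Math. 48 (2011), 471--496.
\bibitem{IR} S.~Ito and H.~Rao, \emph{Atomic surfaces, tilings and coincidence I. Irreducible case}, Israel J. Math. 153 (2006), 129--155.
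\bibitem{JP} J.~Justin and G.~Pirillo, \emph{Episturmian words: shifts, morphisms and numeration systems}, Internat. J. Found. Comput. Sci. 15 (2004), 329--348.
\bibitem{KLT} T.~Kamae, J.~Luo and B.~Tan, \emph{A gluing lemma for iterated function systems}, Fractals 23 (2015).
\bibitem{Loridant} B.~Loridant, \emph{Topological properties of a class of cubic Rauzy fractals}, Osaka J. Math. 53 (2016), 161--219.
\bibitem{Messaoudi} A.~Messaoudi, \emph{Fronti\`ere du fractal de Rauzy et syst\`eme de num\'eration complexe}, Acta Arith. 95 (2000), 195--224.
\bibitem{Praggastis} B.~Praggastis, \emph{Numeration systems and Markov partitions from self-similar tilings}, Trans. Amer. Math. Soc. 351 (1999), 3315--3349.
\bibitem{Rauzy} G.~Rauzy, \emph{Nombres alg\'ebriques et substitutions}, Bull. Soc. Math. France 110 (1982), 147--178.
\bibitem{ST} A.~Siegel and J.~M.~Thuswaldner, \emph{Topological properties of Rauzy fractals}, M\'em. Soc. Math. Fr. 118 (2009).
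\bibitem{Smyth} C.~J.~Smyth, \emph{The conjugates of algebraic integers}, Amer. Math. Monthly 82 (1975), 86.
\bibitem{Thurston} W.~P.~Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium Lectures, 1989.
\bibitem{TZ} J.~M.~Thuswaldner and S.-Q.~Zhang, \emph{On self-affine tiles that are homeomorphic to a ball}, arXiv:2107.12076.
\end{thebibliography}

\end{document}
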